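# $p$-exponents as functions of space and of $p$: prescription and lacunarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $p$-exponents $h_p(x)$ measure the pointwise regularity of functions that need not be bounded. Jaffard, Melot, Leonarduzzi, Wendt, Abry, Roux and Torres determined the possible mappings $p\mapsto h_p(x_0)$ at one point, and left open the same question for $(x,p)\mapsto h_p(x)$. First, we solve this problem up to the null sets of an arbitrary Radon measure; their theorem is the case of a Dirac mass. Second, we give necessary and sufficient conditions for prescription at every point, under a porosity hypothesis and a hypothesis on negative values. Third, we characterize the sets on which positive $p$-exponents can depend on $p$. Finally, we show that the unrestricted problem, with no exceptional set, has no Borel criterion.

## 1. Introduction

**Context: prescribing local regularity.** A basic question about a regularity exponent is which functions it can be. For the Hölder exponent, the answer is the class of lower limits of sequences of nonnegative continuous functions [3, 4, 9, 11]. For local dimensions of measures the question is harder, see [6, 15].

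The $p$-exponents, which come from the work of Calderón and Zygmund [7], involve a second variable. Theorem 1 of [12] describes their dependence on $p\in[1,p_0]$ at one point $x_0$. As a function of $1/p$, the exponent $h_p(x_0)$ is nondecreasing, concave and at least $-d/p_0$, and every such function occurs.

**Limitation: a single point.** The lacunary combs used in [12] concentrate at $x_0$, and the joint behavior in $(x,p)$ is stated there as an open problem. Concavity was extended to $p<1$ in [1], and the pointwise classification was refined by fractional integration in [2]. These works also compute the exponents of particular multifractal models. We know of no earlier general prescription result in both variables.

**Goals, contributions and outline.** Section 2 gives the solution modulo null sets (Theorem 1), which is deduced from a result valid at every point (Theorem 2). Section 3 determines where the exponents can depend on $p$ (Theorem 3), and shows why the exceptional set cannot be removed (Theorem 4). Proofs are given in the appendices.

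Several tools are borrowed. Approximating a concave function by affine ones, each produced by a comb, is the idea of [12]. Placing oscillations according to the level sets of the exponent goes back to [3, 9, 11]. We also use Campanato's oscillations [8], Bang's choice of signs [5], and minimal dyadic covers in the manner of Frostman.

## 2. Pointwise regularity exponents

Throughout, $p_0\in[1,+\infty]$ is fixed, and
$$r=1/p,\qquad r_0=1/p_0,\qquad I=[r_0,1].$$
We use the sup norm on $\mathbb R^d$, so that the closed ball $B(x,\rho)$ is a cube. Hausdorff dimension is denoted by $\dim$.

### 2.1. $p$-exponent regularity

Let $\|f\|_{p,B}=(|B|^{-1}\int_B|f|^p)^{1/p}$, with the essential supremum if $p=\infty$.

**Definition 1.** Let $X\in L^{p_0}_{loc}(\mathbb R^d)$ and $1\le p\le p_0$. We write $X\in T^p_\alpha(x)$ if
$$\|X-P\|_{p,B(x,\rho)}=O(\rho^\alpha)\qquad(\rho\to0)$$
for a polynomial $P$ of degree less than $\alpha$ ($P=0$ if $\alpha\le0$). The *$p$-exponent* is $h_p(x)=\sup\{\alpha:X\in T^p_\alpha(x)\}$.

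**Definition 2.** A *profile* is a nondecreasing concave function $\phi:I\to[-dr_0,+\infty]$. The function $X$ *realizes* $H$ on $E\subset\mathbb R^d$ if
$$h_{1/r}(x)=H(x,r)\qquad\text{for all }(x,r)\in E\times I.$$
A point $x\in E$ is *lacunary* for $H$ if $H(x,\cdot)$ is not constant.

A profile is either finite on $I$ or infinite on $(r_0,1]$. In both cases it is continuous on $(r_0,1]$.

### 2.2. Prescription almost everywhere

The lower local dimension of a Radon measure $\mu$ is
$$\underline d_\mu(x)=\liminf_{\rho\to0}\frac{\log\mu(B(x,\rho))}{\log\rho}.$$

**Theorem 1.** *Let $\mu$ be a Radon measure on $\mathbb R^d$ and let $H:\mathbb R^d\times I\to[-\infty,+\infty]$. Some $X\in L^{p_0}_{loc}$ realizes $H$ on a set of full $\mu$-measure if and only if:*

1. *for each $r$, the function $H(\cdot,r)$ is $\mu$-measurable;*
2. *for $\mu$-almost every $x$, the function $H(x,\cdot)$ is nondecreasing and concave;*
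3. *for $\mu$-almost every $x$, $\;H(x,r_0)\ge r_0\,(\underline d_\mu(x)-d)$.*

Necessity is proved in Appendix A, and sufficiency in Appendix C. Three remarks are in order.

First, for $\mu=\delta_{x_0}$, Condition 3 reads $H(x_0,r_0)\ge-d/p_0$. We recover the characterization of [12], now including $p_0=\infty$.

Second, for Lebesgue measure, Condition 3 reads $H\ge0$. Thus any measurable field of nonnegative profiles is realized almost everywhere.

Third, one function $X$ and one exceptional set serve for all values of $p$.

### 2.3. Prescription at every point

**Definition 3.** A compact set $K$ is *thin* if, for every $\varepsilon>0$, each cube of small enough side $\ell$ contains a cube of side $\ell^{1+\varepsilon}$ disjoint from $K$.

Points, compact subsets of hyperplanes and the triadic Cantor set are thin. So are finite unions of thin sets. Thin sets can have positive measure: every Radon measure is carried by countably many of them (Appendix C).

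**Theorem 2.** *Let $E\subset\mathbb R^d$ and $H:E\times I\to[-dr_0,+\infty]$. If some $X\in L^{p_0}_{loc}$ realizes $H$ on $E$, then:*

- **(H1)** *$H(x,\cdot)$ is a profile for every $x\in E$;*
- **(H2)** *$\{x\in E:H(x,r)>h\}$ is an $F_\sigma$ set relative to $E$, for all $r\in I$ and $h\in\mathbb R$;*
- **(H3)** *$\dim\{x\in E:H(x,r_0)<h\}\le d+p_0h$ whenever $-dr_0<h<0$.*

*These conditions are also sufficient, with $X\in L^1\cap L^{p_0}$, under the following assumptions:*

- **(A1)** *$E$ is covered by countably many compact sets, each of which is thin or contains no lacunary point of $H$;*
- **(A2)** *$\{x\in E:H(x,r_0)<h\}$ is $\sigma$-compact for every $h<0$.*

The first part is proved in Appendix A, and the second in Appendix B. When $H\ge0$, in particular when $p_0=\infty$, conditions (H3) and (A2) are void.

### 2.4. Examples and a counter-example

**Example 1: Countable sets.** If $E$ is countable, everything except (H1) is automatic. One may therefore assign an arbitrary profile to each point of $\mathbb Q^d$.

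**Example 2: The Cantor set.** Let $K\subset\mathbb R$ be the triadic Cantor set. Take profiles $H(x,\cdot)$, $x\in K$, with $H(\cdot,r)$ continuous for each $r$, and set $H=+\infty$ off $K$. Nonempty relatively open subsets of $K$ have dimension $\log2/\log3$. Hence $H$ is realized on all of $\mathbb R$ if and only if
$$H(x,r_0)\ge-r_0\Big(1-\frac{\log2}{\log3}\Big)\qquad\text{for all }x\in K.$$

**Example 3: A single exponent.** If $H$ does not depend on $r$, then (A1) holds with $E=\mathbb R^d$. Consequently:

- a nonnegative function is a $p_0$-exponent if and only if it satisfies (H2), which is the classical result when $p_0=\infty$;
- a function $\mathbb R^d\to[-d/p_0,+\infty]$ of Baire class one is a $p_0$-exponent if and only if it satisfies (H3).

In both cases it can be made equal to $h_p$ for all $p\le p_0$.

**A counter-example: (A2) cannot be dropped.** Let $d=p_0=1$. Let $H=-1/2$ on the Liouville numbers and $H=0$ elsewhere. Then (H1)–(H3) and (A1) hold. If $X$ realized $H$, the lower local dimension of $(1+|X|)\,dx$ on $[0,1]$ would take only the values $1/2$ and $1$, the first on a dense set.

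This contradicts a theorem of Buczolich and Seuret [6, Section 3]. It states that if a non-atomic probability measure on $[0,1]$ has lower local dimension at least $\alpha$ everywhere, where $\alpha<1$, and at most $\alpha+\varepsilon$ on a dense set for each $\varepsilon>0$, then all values in $[\alpha,1]$ are taken.

## 3. Lacunary singularities

In this section $p_0>1$. We show that a geometric hypothesis such as (A1) is unavoidable.

### 3.1. Where the exponents can depend on $p$

**Definition 4.** Let $\kappa>1$. A set $L$ is *$\kappa$-porous at $x$* if, for arbitrarily small $R$, the cube $B(x,R)$ contains a point at distance at least $R^\kappa$ from $L$. It is *$\kappa$-porous* if this holds at each of its points.

**Theorem 3.** *Let $\kappa>1$ and $L\subset\mathbb R^d$. The following are equivalent:*

1. *some $X\in L^{p_0}_{loc}$ satisfies $0<h_{p_0}(x)<h_1(x)$ for all $x\in L$;*
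2. *$L$ is a countable union of $\kappa$-porous sets.*

The proof is in Appendix D. That the second property is independent of $\kappa$ is essentially due to Zajíček [16].

A $\kappa$-porous set is nowhere dense, so the sets of Theorem 3 are meager. For instance, Theorem 1 gives a bounded function with $h_p(x)=1+1/p$ almost everywhere. By Theorem 3, no function has these exponents on a non-meager set.

### 3.2. Absence of a Borel criterion

Fix a profile $\phi$ with $0<\phi(r_0)<\phi(1)$. For $K$ compact, let $H_K(x,\cdot)=\phi$ on $K$ and $H_K=+\infty$ off $K$. Every $H_K$ satisfies (H1)–(H3) and (A2).

**Theorem 4.**

1. *There is a compact set $K$ with $\dim K=0$ such that no $X\in L^{p_0}_{loc}$ has profile $\phi$ at every point of $K$.*
2. *The family of nonempty compact sets $K\subset[-1,1]^d$ such that $H_K$ is realized on $\mathbb R^d$ is not analytic for the Hausdorff metric. In particular, it is not Borel.*

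The proof is in Appendix E. It follows the pattern of the non-Borel results for $\sigma$-porous sets in [17, 18]. By Example 3, each $H_K(\cdot,r)$ separately is a $1/r$-exponent. The obstruction therefore comes entirely from the interaction between different values of $p$.

## 4. Conclusions and perspectives

Modulo the null sets of any measure, the joint behavior of $h_p(x)$ is restricted only by measurability, monotonicity, concavity and one bound involving the local dimension. At every point, porosity enters as well.

We do not obtain a characterization at every point when (A1) or (A2) fails. Theorem 4 shows that such a characterization cannot be a Borel condition on the data. The range $p<1$ is not treated here.

## Appendix A. Proof of the necessary conditions

For an integer $m\ge0$, define the seminorm
$$\omega_p^m(f;x,\rho)=\inf_{\deg P\le m}\|f-P\|_{p,B(x,\rho)}.$$
On polynomials of degree at most $m$, the norms $\|\cdot\|_{p,B}$ and $\|\cdot\|_{q,B'}$ are uniformly equivalent when $B'\subset B$ have comparable sides. Let $\Pi_{x,\rho}$ be the orthogonal projection of $X$ on these polynomials in $L^2(B(x,\rho))$. It is defined for integrable $X$, and the projection is bounded from $\|\cdot\|_{1,B}$ to $\|\cdot\|_{\infty,B}$. Hence
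$$\|X-\Pi_{x,\rho}\|_{p,B(x,\rho)}\le C\,\omega_p^m(X;x,\rho)\qquad(1\le p\le p_0).\tag{1}$$

**Lemma 1** (cf. [8]).

(a) *If $\omega_p^m(X;x,\rho)=O(\rho^\alpha)$ for some $m$, then $h_p(x)\ge\alpha$.*

(b) *If $h_p(x)>\alpha$ and $m\ge\alpha$, then $\omega_p^m(X;x,\rho)=O(\rho^\alpha)$.*

**Proof.** Part (b) follows by truncating the polynomial of Definition 1.

For (a), we may assume $\alpha\notin\mathbb Z$. Expand in powers of $y-x$. By (1), the coefficients of degree $k$ of $\Pi_{x,2^{-j}}-\Pi_{x,2^{-j-1}}$ are $O(2^{-j(\alpha-k)})$. Those of $\Pi_{x,2^{-j}}$ thus converge at this rate if $k<\alpha$, and are $O(2^{j(k-\alpha)})$ if $k>\alpha$. The limits define a polynomial $P$ of degree less than $\alpha$, and $\Pi_{x,2^{-j}}-P=O(2^{-j\alpha})$ on $B(x,2^{-j})$. ∎

**Condition (H1).** This is the first part of [12, Theorem 1]. The choice $P=0$ gives $h_{p_0}\ge-dr_0$. Monotonicity and concavity follow from Lemma 1 and Hölder's inequality applied to $X-\Pi_{x,\rho}$, with $m$ large.

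**Condition (H2).** Let $G_n(p,\alpha,m)$ be the closure of
$$\{x:\ \omega_p^m(X;x,\rho)\le n\rho^\alpha\text{ for all }\rho\le1\}.$$
If $|y-x|\le\rho$, then $\omega_p^m(X;y,\rho)\le2^d\omega_p^m(X;x,2\rho)$. There is thus a constant $C$ such that
$$\omega_p^m(X;y,\rho)\le C\rho^\alpha\qquad\text{for all }y\in G_n(p,\alpha,m),\ \rho\le1/2.\tag{2}$$
So $h_p\ge\alpha$ on this set. If $m\ge\alpha$, these sets increase with $n$ and cover $\{h_p>\alpha\}$. Taking the union over $n$ and over rational $\alpha>h$ shows that $\{h_p>h\}$ is $F_\sigma$.

**Condition (H3).** Let $p_0<\infty$ and $\nu=|X|^{p_0}dx$. The choice $P=0$ gives
$$h_{p_0}(x)\ge r_0\,(\underline d_\nu(x)-d).\tag{3}$$
Then (H3) follows from the standard bound [10, Chapter 2], valid for any Radon measure and any $s>0$:
$$\dim\{x:\underline d_\nu(x)<s\}\le s.\tag{4}$$

**Necessity in Theorem 1.** Conditions 1 and 2 follow from (H2) and (H1). Condition 3 is clear if $p_0=\infty$. Otherwise, the differentiation theorem [14, Theorem 2.12] says that the ratio of the $\nu$- and $\mu$-measures of small Euclidean balls centered at $x$ has a finite limit for $\mu$-almost every $x$. Hence $\underline d_\nu\ge\underline d_\mu$ $\mu$-almost everywhere, and (3) concludes. ∎

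## Appendix B. Proof of sufficiency in Theorem 2: construction of functions with prescribed exponents

### B.1. Pulses and choice of signs

For each $N$, fix $\psi_N\in C_c^\infty((0,1)^d)$ with $\sup|\psi_N|=1$, orthogonal to the polynomials of degree at most $N$. Put $c_N=\int\psi_N^2>0$. The *pulse* of order $N$ and height $v>0$ on a cube $\lambda$ is the function $v\psi_N$ transported to $\lambda$ by translation and dilation.

The next lemma, which rests on Bang's argument [5], prevents cancellations between overlapping pulses.

**Lemma 2.** *Let $g_n$ be pulses of orders $N_n$ and heights $v_n$ on cubes $\lambda_n$, with $\sum\|g_n\|_{L^1}<\infty$. There are signs $\epsilon_n$ such that $X=\sum\epsilon_ng_n$ satisfies*
$$\omega_p^{N_n}(X;x,\rho)\ge c_{N_n}v_n\Big(\frac{|\lambda_n|}{|B(x,\rho)|}\Big)^{1/p}$$
*for all $n$, all $p\ge1$ and all $B(x,\rho)\supset\lambda_n$.*

**Proof.** For each $M$, choose signs maximizing the $L^2$ norm of $S_M=\sum_{n\le M}\epsilon_ng_n$. Changing one sign cannot increase this norm, so $\epsilon_n\int S_Mg_n\ge\int g_n^2$ for $n\le M$. By diagonal extraction and convergence in $L^1$, we obtain signs such that $\epsilon_n\int Xg_n\ge\int g_n^2$ for all $n$.

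If $\deg P\le N_n$, it follows that
$$v_n\int_{\lambda_n}|X-P|\ge\int g_n^2=c_{N_n}v_n^2|\lambda_n|.$$
Hölder's inequality on $\lambda_n$ gives the result. ∎

### B.2. A finite block

A *constraint* is a triple $(F_i,p_i,\alpha_i)$ with $F_i$ compact, $p_i\in[1,p_0]$ and $\alpha_i\in\mathbb R$. We put $r_i=1/p_i$, $m_i=\lceil|\alpha_i|\rceil$ and
$$[f]_i=\sup_{y\in F_i,\ 0<\rho\le1}\rho^{-\alpha_i}\,\omega_{p_i}^{m_i}(f;y,\rho).$$
This seminorm is countably subadditive on series that converge in $L^{p_0}$.

**Lemma 3.** *Let $A(r)=b+ar$ with $a\ge0$, and let $\Gamma$ be a nonempty compact set. Assume that either $A(r_0)>0$, or else $p_0<\infty$, $A(r_0)<0$ and $\dim\Gamma<d+p_0A(r_0)$. Consider finitely many constraints with $\alpha_i<A(r_i)$, whose sets $F_i$ are thin if $a>0$.*

*Then, for any $N$ and $\eta>0$, there exist:*

- *finitely many disjoint dyadic cubes $Q$, of sides $\ell_Q\le\eta$, which meet $\Gamma$ and cover it;*
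- *pulses $g_Q$ of order $N$ and height $\ell_Q^{\,b}$, on cubes $\lambda_Q\subset Q$ of side $\ell_Q^{1+a/d}$,*

*such that, for every choice of signs, $Y=\sum\pm g_Q$ satisfies*
$$\|Y\|_{L^p}\le\eta\quad(1\le p\le p_0),\qquad[Y]_i\le\eta\quad\text{for all }i.$$

**Proof.** Let $\delta\in(0,1)$ be small. Constants below do not depend on $\delta$ or on the signs.

*The cover.* If $A(r_0)>0$, put $s=d$. Otherwise choose $s$ with $\dim\Gamma<s<d+p_0A(r_0)$. In both cases
$$\sigma(r):=A(r)+r(d-s)$$
is nondecreasing and positive on $I$.

There is a finite cover of $\Gamma$ by disjoint dyadic cubes that meet $\Gamma$, with sides at most $\delta$, such that
$$\sum_Q\ell_Q^s\le C,\qquad\sum_{Q\subset Q'}\ell_Q^s\le\ell_{Q'}^s\quad\text{for every dyadic cube }Q'.\tag{5}$$
If $s=d$, take the cubes of one generation that meet $\Gamma$. Otherwise, since $\Gamma$ is compact and $\mathcal H^s(\Gamma)=0$, there is a finite dyadic cover with $\sum\ell_Q^s\le\delta^s$. Let $\delta_0$ be its smallest side. Among the dyadic covers with sides at least $\delta_0$, take one minimizing $\sum\ell_Q^s$; only finitely many need to be compared. Minimality gives all the stated properties, because the cubes contained in $Q'$ could be replaced by $Q'$.

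*Position of the pulses.* Choose $\tau>0$ with $\tau\le\sigma(r_0)$ and $2\tau\le A(r_i)-\alpha_i$ for all $i$. If $a=0$, take $\lambda_Q=Q$.

If $a>0$, choose $\varepsilon\in(0,a/d]$ with $(d+|\alpha_i|)\varepsilon\le\tau$ for all $i$. The set $K=\bigcup F_i$ is thin. For small $\delta$, each $Q$ therefore contains a cube of side $\ell_Q^{1+\varepsilon/2}$ disjoint from $K$. Let $\lambda_Q$ be concentric with that cube. Then, for small $\delta$,
$$\operatorname{dist}(\lambda_Q,K)\ge\ell_Q^{1+\varepsilon}.\tag{6}$$

*Global norms.* For finite $p$, we have $\int|g_Q|^p\le\ell_Q^{bp+a+d}=\ell_Q^{s+p\sigma(r)}$. The supports are disjoint. So for any subfamily of cubes and any $p\in[1,p_0]$, including $p=\infty$,
$$\Big\|\sum\pm g_Q\Big\|_{L^p}\le\Big(\sum\ell_Q^s\Big)^r\max\ell_Q^{\sigma(r)}.\tag{7}$$
In particular $\|Y\|_{L^p}\le C\delta^\tau$.

*Local norms.* Fix $i$, and drop this index from $p,r,\alpha,m$. Let $y\in F_i$, $\rho\le1$ and $B=B(y,\rho)$. We consider the cubes $Q$ that meet $B$.

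Those with $\ell_Q\le\rho$ lie in a bounded number of dyadic cubes with side in $[\rho,2\rho)$. By (5) and (7), their contribution to $\|Y\|_{p,B}$ is at most
$$C\rho^{r(s-d)}\min(\rho,\delta)^{\sigma(r)}\le C\delta^\tau\rho^{A(r)-\tau}\le C\delta^\tau\rho^\alpha.$$

Those with $\ell_Q>\rho$ are bounded in number, since they are disjoint. Let $\ell$ be the side of one of them. If $a=0$, Taylor's formula gives
$$\omega_p^m(g_Q;y,\rho)\le C\ell^b(\rho/\ell)^{m+1}\le C\ell^{b-\alpha}\rho^\alpha\le C\delta^\tau\rho^\alpha.$$
If $a>0$, then by (6) the pulse vanishes on $B$ unless $\ell^{1+\varepsilon}\le\rho<\ell$. In that range,
$$\rho^{-\alpha}\|g_Q\|_{p,B}\le\rho^{-\alpha}\ell^{A(r)}(\ell/\rho)^{dr}\le\ell^{A(r)-\alpha-(d+|\alpha|)\varepsilon}\le\delta^\tau.$$

Thus $[Y]_i\le C\delta^\tau$, and it suffices to take $\delta$ small. ∎

### B.3. Constraints and targets

Assume (H1)–(H3), (A1) and (A2). Let $\mathcal R=(I\cap\mathbb Q)\cup\{r_0\}$.

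**Constraints.** Apply (H2) for each $r\in\mathcal R$ and each rational level, and intersect the resulting closed sets with the compact sets of (A1). This gives a sequence of constraints $(F_i,p_i,\alpha_i)_{i\ge1}$, possibly with some $F_i$ empty, such that:

- each $F_i$ is thin or contains no lacunary point;
- $H(x,r_i)>\alpha_i$ for all $x\in E\cap F_i$;
- if $r\in\mathcal R$, $\alpha\in\mathbb Q$ and $H(x,r)>\alpha$, then some $i$ has $x\in F_i$, $r_i=r$ and $\alpha_i=\alpha$.

**Targets.** For each rational $\beta\ne0$, fix a countable family $\mathcal C_\beta$ of compact sets covering $\{x\in E:H(x,r_0)<\beta\}$. If $\beta<0$, we require that they have dimension less than $d+p_0\beta$. This is possible by (A2) and (H3), applied at rational levels $h<\beta$.

A *target* consists of $\beta$, a set $\Gamma\in\mathcal C_\beta$, and a slope $a$ that is a nonnegative rational or $+\infty$. Put
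$$A(r)=\beta+a(r-r_0),\qquad\text{with }\infty\cdot0=0.$$
The *set* $S$ of the target consists of the points $x\in E\cap\Gamma$ such that $H(x,r)<A(r)$ wherever $A(r)$ is finite. If $a>0$, we keep in $S$ only lacunary points.

We claim that:

$(*)$ *If $H(x,r)<t<\infty$, there is a target with $x\in S$ and $A(r)<t$.*

If $x$ is not lacunary, take $a=0$. If $x$ is lacunary and $r=r_0$, take $a=\infty$. In the remaining case $H(x,\cdot)$ is finite, and its left derivative at $r>r_0$ is finite and nonnegative. Raise the corresponding supporting line slightly, and perturb it to make $\beta$ and $a$ rational. In each case $H(x,r_0)<\beta$, so $x$ lies in some $\Gamma\in\mathcal C_\beta$. This proves $(*)$.

List the targets with $S\ne\emptyset$ in a sequence in which each occurs infinitely often. If there is none, then $H\equiv+\infty$ and $X=0$ will do.

### B.4. The construction

At stage $N$, consider the $N$-th target. If its slope is infinite, replace it, for this stage only, by a finite positive slope so large that $A(r_i)>\alpha_i$ for all $i\le N$ with $r_i>r_0$. The set $S$ is left unchanged.

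Call $i\le N$ *active* if $F_i$ meets $S$. For such an $i$ we have $\alpha_i<A(r_i)$. Moreover, if $a>0$, then $F_i$ contains a lacunary point and is therefore thin.

Let $Z$ be the union of the sets $F_i$ with $i\le N$ inactive. It is compact and disjoint from $S$. Hence $S$ is covered by the compact sets
$$\Gamma_k=\{x\in\Gamma:\ 2^{-k}\le\min(1,\operatorname{dist}(x,Z))\le2^{1-k}\},\qquad k\ge1,$$
where $\operatorname{dist}(x,\emptyset)=\infty$. Put $t_{N,k}=\max(k,\alpha_1,\dots,\alpha_N)$ and
$$\eta_{N,k}=\min\Big\{(2^{-d}c_N)^N,\ 2^{-N-k}\,2^{-(k+1)(d+t_{N,k})}\Big\}.$$
Apply Lemma 3 to each nonempty $\Gamma_k$, with the active constraints, order $N$ and $\eta=\eta_{N,k}$. We get blocks $Y_{N,k}$; put $Y_{N,k}=0$ if $\Gamma_k$ is empty. Set
$$X_N=\sum_kY_{N,k},\qquad X=\sum_NX_N.$$
The series converge absolutely in $L^1$ and $L^{p_0}$, and the $L^1$ norms of all the pulses are summable. We choose the signs by Lemma 2.

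The support of $Y_{N,k}$ is at distance at least $2^{-k-1}$ from $Z$. For $y\in Z$, the block thus vanishes on $B(y,\rho)$ if $\rho<2^{-k-1}$. For larger $\rho$, its normalized norm on that cube is at most $2^{(k+1)d}\eta_{N,k}$. Therefore
$$\|Y_{N,k}\|_{p,B(y,\rho)}\le2^{-N-k}\rho^{\,t_{N,k}}\qquad(y\in Z,\ \rho\le1,\ 1\le p\le p_0).\tag{8}$$

Using Lemma 3 for the active indices and (8) for the others, we obtain
$$[X_N]_i\le2^{-N}\qquad\text{for all }i\le N.\tag{9}$$

Furthermore, *all the exponents of $X_N$ are infinite at every point*. Indeed, for $k\ge2$ the support of $Y_{N,k}$ lies within distance $2^{2-k}$ of $Z$. The sum defining $X_N$ is thus locally finite off $Z$, and $X_N$ is smooth there. Now let $y\in Z$ and $t>0$. The blocks with $k<t$ vanish near $y$, and by (8) the others contribute at most $\rho^t$.

### B.5. Computation of the exponents

**Lower bound.** Let $x\in F_i$. The finite sum $\sum_{N<i}X_N$ has infinite exponents at $x$. By (9), $[\sum_{N\ge i}X_N]_i\le1$. Lemma 1 gives $h_{p_i}(x)\ge\alpha_i$.

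Hence $h_{1/r}(x)\ge H(x,r)$ for $x\in E$ and $r\in\mathcal R$. This extends to all $r\in I$, because $h_{1/r}(x)$ is nondecreasing in $r$ and $H(x,\cdot)$ is continuous on $(r_0,1]$.

**Upper bound.** Let $H(x,r)<t<\infty$, and take a target as in $(*)$. At each stage $N$ devoted to it, $x$ belongs to one of the cubes $Q$, and $\lambda_Q\subset B(x,\ell_Q)$. The value $A(r)$ is finite, so it is unaffected by the replacement of an infinite slope. By Lemma 2 and the choice of $\eta_{N,k}$,
$$\omega_p^N(X;x,\ell_Q)\ge2^{-d}c_N\,\ell_Q^{A(r)}\ge\ell_Q^{A(r)+1/N}.$$
This holds for infinitely many $N$, with $\ell_Q\le2^{-N}$. Since $\omega_p^N\le\omega_p^m$ for $N\ge m$, Lemma 1(b) gives $h_p(x)\le A(r)<t$. Thus $h_p(x)\le H(x,r)$, and Theorem 2 is proved. ∎

## Appendix C. Proof of sufficiency in Theorem 1

We first show that $\mu$ is carried by countably many thin sets. For $j\ge2$, split each dyadic cube of side $2^{-j}$ into $j^{2d}$ equal half-open subcubes, and select one of least $\mu$-measure. Let $U_j$ be the union of the interiors of the selected cubes, and put
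$$K_n=[-n,n]^d\setminus\bigcup_{j\ge n}U_j\qquad(n\ge2).$$
For $j\ge n$, each dyadic cube of side $2^{-j}$ contains an open cube of side $j^{-2}2^{-j}$ disjoint from $K_n$. So $K_n$ is thin. Moreover
$$\mu(U_j\cap[-n,n]^d)\le j^{-2}\mu([-n-1,n+1]^d).$$
By the Borel–Cantelli lemma, $\bigcup K_n$ has full measure.

Now assume Conditions 1 to 3. By Lusin's theorem, there are countably many compact sets $E_l$, whose union $E$ has full measure, such that:

- each $E_l$ is contained in some $K_n$;
- Conditions 2 and 3 hold at every point of $E_l$;
- $H(\cdot,r)$ is continuous on $E_l$ for every $r\in\mathcal R$.

Then (H1) and (A1) hold on $E$. Relatively open subsets of $E_l$ are $\sigma$-compact, which gives (A2), and also (H2) for $r\in\mathcal R$. For the other values of $r$, (H2) follows from
$$H(x,r)=\sup\{H(x,r'):r'\in\mathcal R,\ r'<r\}.$$
Finally, if $H(x,r_0)<h<0$, Condition 3 gives $\underline d_\mu(x)<d+p_0h$. So (H3) follows from (4), and Theorem 2 applies. ∎

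## Appendix D. Proof of Theorem 3

**Lemma 4.** *Let $\beta,\gamma>0$ and $\kappa>1$. Suppose that, for all $y$ in a set $G$ and all $\rho\le1/2$,*
$$\omega_{p_0}^m(X;y,\rho)\le C\rho^\beta,\qquad\omega_1^m(X;y,\rho)\le C\rho^\gamma.$$
*If $x\in G$ and $G$ is not $\kappa$-porous at $x$, then $h_{p_0}(x)\ge\min(\kappa\beta,\gamma)$.*

**Proof.** Let $R$ be small and $\rho=R^\kappa$. Every point of $B(x,R)$ is within distance $\rho$ of $G$. Take a maximal $\rho$-separated subset of $G\cap B(x,2R)$. It has $O((R/\rho)^d)$ points $y$, and the cubes $B(y,2\rho)$ cover $B(x,R)$.

By (1) with $p=1$ and the equivalence of norms,
$$\|\Pi_{y,t}-\Pi_{y,2t}\|_{\infty,B(y,t)}\le Ct^\gamma.$$
Let $t_*\in[3R,6R)$ be of the form $2^k\rho$. Then $B(x,R)\subset B(y,t_*)$, and in the same way
$$\|\Pi_{y,t_*}-\Pi_{x,R}\|_{\infty,B(y,t_*)}\le CR^\gamma.$$
Summing over $t=2\rho,4\rho,\dots,t_*/2$ gives $|\Pi_{y,2\rho}-\Pi_{x,R}|\le CR^\gamma$ on $B(y,2\rho)$. By (1) with $p=p_0$,
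$$\|X-\Pi_{x,R}\|_{p_0,B(y,2\rho)}\le C(\rho^\beta+R^\gamma).$$
Sum the $p_0$-th powers over $y$, or take the maximum if $p_0=\infty$. We get $\omega_{p_0}^m(X;x,R)\le C(R^{\kappa\beta}+R^\gamma)$, and Lemma 1 concludes. ∎

**Proof that 1 implies 2.** For rational $0<\beta<\gamma$ and $m=\lceil\gamma\rceil$, let
$$G_n^{\beta,\gamma}=G_n(p_0,\beta,m)\cap G_n(1,\gamma,m).$$
By (2) and Lemma 4, the set
$$\{x\in L\cap G_n^{\beta,\gamma}:\ h_{p_0}(x)<\min(\kappa\beta,\gamma)\}$$
is $\kappa$-porous. These countably many sets cover $L$. Indeed, given $x\in L$, we can choose $\beta<h_{p_0}(x)<\kappa\beta$ and $h_{p_0}(x)<\gamma<h_1(x)$.

**Proof that 2 implies 1.** Write $L=\bigcup_{n\ge1}L_n$ with $L_n$ nonempty, bounded and $\kappa$-porous, and let $F_n=\overline{L_n}$. Put
$$a=\frac{1+dr_0}{1-r_0},\qquad b_n=1+n(1+a/d),$$
so that $(a+d)r_0=a-1$. Choose integers $m(\ell)\to\infty$ as $\ell\to0$, so slowly that $\|\psi_{m(\ell)}\|_{C^{m(\ell)}}$ and $1/c_{m(\ell)}$ are at most $\log(1/\ell)$ for small $\ell$.

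Consider the maximal dyadic cubes $W$ with $\ell_W\le\operatorname{dist}(W,F_n)$. Each $u\notin F_n$ lies in one of them, whose side is between $\operatorname{dist}(u,F_n)/4$ and $\operatorname{dist}(u,F_n)$. Let $\mathcal W_n$ consist of those with $\ell_W\le\delta_n$, where $\delta_n$ is small. In each $W\in\mathcal W_n$, place a pulse of order $m(\ell_W)$ and height $\ell_W^{b_n}$, on a cube of side $\ell_W^{1+a/d}$. Let $X_n$ be a signed sum of these pulses.

If $\delta_n$ is small, the derivatives of order at most $n$ of each pulse are bounded by $\ell_W\log(1/\ell_W)$. The supports are disjoint and lie in a bounded set. We can thus ensure, for all signs, that $X_n\in C^n$ with $\|X_n\|_{C^n}\le2^{-n}$ and $\|X_n\|_{L^1}\le2^{-n}$. Let $X=\sum X_n$, with signs given by Lemma 2. Then $\sum_{n\ge N}X_n\in C^N$ for each $N$. In particular $h_{p_0}\ge1$ everywhere.

For $x\in F_n$, let $w=w_n(x,R)$ be the largest side of a cube of $\mathcal W_n$ meeting $B(x,R)$, with $w=0$ if there is none. Then $w\le R$, so
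$$\theta_n(x):=\liminf_{R\to0}\frac{\log w_n(x,R)}{\log R}\in[1,+\infty].$$
Porosity gives $\theta_n(x)\le\kappa$ for $x\in L_n$. For $x\notin F_n$, where $X_n$ is smooth, put $\theta_n(x)=\infty$. Define
$$\Theta(x)=\inf_n\theta_n(x)(b_n+a),$$
which is finite on $L$.

If $x\in F_n$, the cubes of $\mathcal W_n$ meeting $B(x,R)$ lie in $B(x,2R)$. Hence $\|X_n\|_{1,B(x,R)}\le2^dw^{b_n+a}$. So each $X_n$ has $1$-exponent at least $\Theta(x)$ at $x$. As the tails of the series are arbitrarily smooth, $h_1(x)\ge\Theta(x)$.

On the other hand, when $w>0$ and $R\le1$, Lemma 2 gives
$$\omega_{p_0}^{m(w)}(X;x,2R)\ge4^{-d}\,\frac{w^{b_n+(a+d)r_0}}{\log(1/w)}=4^{-d}\,\frac{w^{b_n+a-1}}{\log(1/w)}.$$
By Lemma 1(b), for every $n$,
$$h_{p_0}(x)\le\theta_n(x)(b_n+a-1)\le\theta_n(x)(b_n+a)-1.$$
Therefore $1\le h_{p_0}(x)\le\Theta(x)-1<h_1(x)$ on $L$. ∎

## Appendix E. Proof of Theorem 4

**A family of compact sets.** For $n\ge1$, form a set $D_n$ by choosing a finite $4^{-j-2}$-dense subset of each shell $\{2^{-j-1}\le|u|\le2^{-j}\}$, $j\ge n$. We choose the $D_n$ pairwise disjoint. Their union $D$ accumulates only at $0$. For $R\le2^{-n}$, every point of $B(0,R)$ is within distance $R^2$ of $D_n$.

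Choose radii $0<\rho_z\le|z|/2$, $z\in D$, such that the cubes $B(z,\rho_z)$ are disjoint and $\sum_z\rho_z^s<\infty$ for all $s>0$. Let $f_z(u)=z+\rho_zu$. For a finite word $w=z_1\cdots z_k$, possibly empty, put
$$f_w=f_{z_1}\circ\dots\circ f_{z_k},\qquad x_w=f_w(0),\qquad\rho_w=\rho_{z_1}\cdots\rho_{z_k}.$$
The *type* of $w$ is the sequence $(n_1,\dots,n_k)$ such that $z_i\in D_{n_i}$. For a nonempty tree $T$ of finite sequences of positive integers, let
$$K_T=\overline{\{x_w:\ w\text{ has type in }T\}}\subset[-1,1]^d.$$

The cubes $B(z,\rho_z)$ are disjoint and locally finite away from $0$. By induction, any point of $K_T$ that is not an $x_w$ lies in the cubes $f_w([-1,1]^d)$ for all prefixes $w$ of some infinite word. The types of these prefixes belong to $T$.

**Trees without an infinite branch.** In this case $K_T$ is countable. Its points are thin, and its complement is $\sigma$-compact and contains no lacunary point of $H_{K_T}$. By Theorem 2, $H_{K_T}$ is realized on $\mathbb R^d$.

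**Trees with an infinite branch $\xi$.** Let $F\subset K_T$ be the compact set associated with the tree of initial segments of $\xi$. Let $w$ have type $(\xi_1,\dots,\xi_k)$. Then $F$ contains $f_w(D_{\xi_{k+1}})$. For small $R$, every point of $B(x_w,R)$ is thus within distance $R^2/\rho_w<R^{3/2}$ of $F$. So $F$ fails to be $3/2$-porous at each of these points $x_w$, which are dense in $F$.

Suppose that $X$ has profile $\phi$ at every point of $F$. Choose rationals $\beta,\gamma$ with
$$0<\beta<\phi(r_0)<\min(3\beta/2,\gamma),\qquad\gamma<\phi(1).$$
The closed sets $G_n^{\beta,\gamma}$ of Appendix D cover $F$. By Baire's theorem, one of them contains a nonempty relatively open subset of $F$. It therefore fails to be $3/2$-porous at one of the points $x_w\in F$. Lemma 4 gives $h_{p_0}(x_w)>\phi(r_0)$, a contradiction.

**Proof of the first assertion.** Take $\xi=(1,2,3,\dots)$. Apart from countably many points, $F$ is covered, for each $k$, by the cubes $f_w([-1,1]^d)$ with $w$ of type $(1,\dots,k)$. For every $s>0$,
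$$\sum_w\rho_w^s=\prod_{n\le k}\ \sum_{z\in D_n}\rho_z^s\longrightarrow0\qquad(k\to\infty),$$
because the factors tend to $0$. Hence $\dim F=0$.

**Proof of the second assertion.** For an open set $U$, the condition $K_T\cap U\neq\emptyset$ means that some $x_w\in U$ has its type in $T$. This is an open condition on $T$. The sets $\{K:K\cap U\ne\emptyset\}$ generate the Borel structure of the space of compact sets, so $T\mapsto K_T$ is Borel.

We have shown that $H_{K_T}$ is realized exactly when $T$ has no infinite branch. The set of such trees is not analytic [13, Theorem 27.1]. Since Borel preimages of analytic sets are analytic, the family in Theorem 4 is not analytic. ∎

## References

[1] P. Abry, S. Jaffard, R. Leonarduzzi, C. Melot, H. Wendt, Multifractal analysis based on $p$-exponents and lacunarity exponents, in *Fractal Geometry and Stochastics V*, Birkhäuser, 2015, 279–313.

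[2] P. Abry, S. Jaffard, R. Leonarduzzi, C. Melot, H. Wendt, New exponents for pointwise singularity classification, in *Recent Developments in Fractals and Related Fields*, Springer, 2017.

[3] P. Andersson, Characterization of pointwise Hölder regularity, *Appl. Comput. Harmon. Anal.* 4 (1997), 429–443.

[4] A. Ayache, S. Jaffard, Hölder exponents of arbitrary functions, *Rev. Mat. Iberoam.* 26 (2010), 77–89.

[5] T. Bang, A solution of the "plank problem", *Proc. Amer. Math. Soc.* 2 (1951), 990–993.

[6] Z. Buczolich, S. Seuret, Measures and functions with prescribed homogeneous multifractal spectrum, *J. Fractal Geom.* 1 (2014); arXiv:1302.2421.

[7] A. P. Calderón, A. Zygmund, Local properties of solutions of elliptic partial differential equations, *Studia Math.* 20 (1961), 171–225.

[8] S. Campanato, Proprietà di una famiglia di spazi funzionali, *Ann. Scuola Norm. Sup. Pisa* 18 (1964), 137–160.

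[9] K. Daoudi, J. Lévy Véhel, Y. Meyer, Construction of continuous functions with prescribed local regularity, *Constr. Approx.* 14 (1998), 349–385.

[10] K. Falconer, *Techniques in Fractal Geometry*, Wiley, 1997.

[11] S. Jaffard, Functions with prescribed Hölder exponent, *Appl. Comput. Harmon. Anal.* 2 (1995), 400–401.

[12] S. Jaffard, C. Melot, R. Leonarduzzi, H. Wendt, P. Abry, S. G. Roux, M. E. Torres, $p$-exponent and $p$-leaders, Part I: Negative pointwise regularity, arXiv:1507.05113.

[13] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[14] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

[15] S. Seuret, A survey on prescription of multifractal behavior, arXiv:2001.11834.

[16] L. Zajíček, Sets of $\sigma$-porosity and sets of $\sigma$-porosity $(q)$, *Časopis Pěst. Mat.* 101 (1976), 350–359.

[17] L. Zajíček, M. Zelený, On the complexity of some $\sigma$-ideals of $\sigma$-P-porous sets, *Comment. Math. Univ. Carolin.* 44 (2003), 531–554.

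[18] M. Zelený, J. Pelant, The structure of the $\sigma$-ideal of $\sigma$-porous sets, *Comment. Math. Univ. Carolin.* 45 (2004), 37–72.
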